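\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\title{\Large\bf A short proof of the optimality of refraction strategies\\ for spectrally negative L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou, Loeffen and P\'erez proved that de Finetti's dividend problem with a bounded dividend rate is solved by a refraction strategy when the surplus is a spectrally negative L\'evy process whose L\'evy measure has a completely monotone density.

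We give a short proof of their theorem, based on a renewal equation for the scale function and the monotonicity of one ratio. It needs no fluctuation identity for refracted processes, no convexity or complete monotonicity result for scale functions, and no smoothness of the value function. It also applies to every L\'evy measure with a log-convex tail.
\end{abstract}

\section{Introduction and main result}

Since the work of Avram, Palmowski and Pistorius \cite{APP}, scale functions have been the main tool for studying de Finetti's dividend problem \cite{dF} in models driven by spectrally negative L\'evy processes. This note concerns the version of the problem in which dividends are paid at a bounded rate. We begin with the model.

Let $X=\{X_t:t\ge0\}$ be a L\'evy process with no positive jumps and with non-monotone paths. Write $\P_x$ for its law when $X_0=x$, and $\P=\P_0$. Its Laplace exponent is
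\[
\psi(\theta)=\log\E[\e^{\theta X_1}]=\gamma\theta+\frac{\sigma^2}{2}\theta^2+\int_{(0,\infty)}\big(\e^{-\theta z}-1+\theta z\mathbf 1_{\{z\le1\}}\big)\nu(\D z),\qquad\theta\ge0,
\]
where $\gamma\in\R$, $\sigma\ge0$ and $\int(1\wedge z^2)\nu(\D z)<\infty$. The paths have bounded variation exactly when $\sigma=0$ and $\int_{(0,1]}z\,\nu(\D z)<\infty$, and the drift is then $c=\gamma+\int_{(0,1]}z\,\nu(\D z)$.

Fix a discount rate $q>0$ and a maximal dividend rate $\delta>0$. As in \cite{KLP}, we assume throughout that
\begin{equation}\label{H}
\delta<c\quad\text{in the bounded variation case.}\tag{H}
\end{equation}
A strategy $\pi$ is a process $\ell^\pi$ with values in $[0,\delta]$, progressively measurable for the usual augmentation of the filtration of $X$. The controlled surplus, the ruin time and the value of $\pi$ are
\[
U^\pi_t=X_t-\int_0^t\ell^\pi_s\,\D s,\qquad \tau^\pi=\inf\{t>0:U^\pi_t<0\},\qquad v_\pi(x)=\E_x\int_0^{\tau^\pi}\e^{-qt}\ell^\pi_t\,\D t .
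\]
A strategy is \emph{optimal} if its value equals $v_*(x)=\sup_\pi v_\pi(x)$ for all $x\ge0$. The \emph{refraction strategy} at level $b\ge0$ pays at rate $\delta\mathbf 1_{\{U_t>b\}}$, where
\[
\D U_t=\D X_t-\delta\mathbf 1_{\{U_t>b\}}\,\D t .
\]
It is well defined because, under \eqref{H}, this equation has a unique strong solution \cite[Theorem 1]{KL}. Its value is denoted by $v_b$.

When the dividend rate is unrestricted, Loeffen \cite{L08} showed that a barrier strategy is optimal if $\nu$ has a completely monotone density. The condition was weakened to a log-convex density in \cite{KRS} and to a log-convex tail in \cite{LR}. For bounded rates, refraction was shown to be optimal for Brownian motion with drift in \cite{AT,JS} and for exponential claims in \cite{GS}. Kyprianou, Loeffen and P\'erez \cite{KLP} then proved it for all completely monotone densities. Their theorem is the last sentence of the following result.

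\begin{theorem}\label{main}
Suppose that $N(x)=q+\nu(x,\infty)$ is log-convex on $(0,\infty)$. Then some refraction strategy is optimal. In particular, this is so whenever $\nu$ has a completely monotone density.
\end{theorem}

The proof in \cite{KLP} starts from the formula for $v_b$ obtained in \cite{KL}. It then uses Loeffen's theorem that a scale function is an exponential minus a completely monotone function. This gives the smoothness of $v_b$, the shape of the function that determines the best level, and an integral representation of $v_b'$ whose sign changes are analysed. The alternative proof in \cite{SYY} repeats this last step for compound Poisson processes and then approximates, and the extensions in \cite{JMPY,LoR} adapt the same step. None of these ingredients is needed here. We write down a candidate value function using a Wiener--Hopf factor, and reduce its optimality to the monotonicity of one explicit function (Lemma \ref{crucial}). The extension to log-convex tails comes at no extra cost. It appears to be new: Locas and Renaud \cite{LoR} report that no improvement on complete monotonicity was known to them.

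Some of the ideas are borrowed. The function $h$ below, its differential equation and the choice of a minimiser of $h$ as the level come from \cite{KLP}. Exploiting the monotone ratios of a log-convex kernel in a renewal equation goes back to Kaluza \cite{Ka} and de Bruijn and Erd\H os \cite{dBE}. For dividend problems with singular controls, log-convex tails were introduced by Loeffen and Renaud \cite{LR}. The closest argument to ours that we know is that of Loeffen and Palmowski \cite[Theorem 2]{LP}, who use monotone ratios involving $q+\nu(\cdot,\infty)$ to prove quasi-convexity of certain convolutions with a scale function. We do not use their result. Mollification is a standard device in verification arguments.

Section \ref{scale} derives the renewal equation and constructs the level and the candidate. Section \ref{verify} proves Theorem \ref{main}, with the application of It\^o's formula placed in the appendix.

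\section{Scale functions and the refraction level}\label{scale}

From now on $N$ is log-convex. It is therefore continuous, so $\nu$ has no atoms. Put $a=\sigma^2/2$ and $Y_t=X_t-\delta t$. Let $\Phi$ and $\varphi$ be the positive roots of $\psi(\theta)=q$ and $\psi(\theta)-\delta\theta=q$ respectively, so that $0<\Phi<\varphi$. Functions defined on the positive half-line are extended by zero to the negative one. We write $\wh f=\int_0^\infty\e^{-\theta x}f(x)\D x$, where $\theta>\varphi$ unless stated otherwise, and we set
\[
\kappa(\theta)=\frac{\psi(\theta)-\delta\theta-q}{\theta-\varphi}.
\]
We use two textbook facts; see \cite[Chapter 8]{Kyp} and \cite{KKR}.

\begin{description}
\item[(F1)] The $q$-scale function $W$ of $X$ is nonnegative, continuous and strictly increasing on $[0,\infty)$, and $\wh W=1/(\psi(\theta)-q)$ for $\theta>\Phi$. Since $\nu$ has no atoms, $W\in C^1(0,\infty)$. In the unbounded variation case, $W(0)=0$ and $W'(0+)=1/a\in(0,\infty]$.
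\item[(F2)] Let $\xi=-\inf_{t\le T}Y_t$ under $\P$, where $T$ is an independent exponential time of rate $q$. Then $\E[\e^{-\theta\xi}]=q/(\varphi\kappa(\theta))$. The law of $\xi$ has no atom in $(0,\infty)$, and in the unbounded variation case it has no atom at $0$ either.
\end{description}

The measure $W(\D y)=W(0)\delta_0(\D y)+W'(y)\D y$ has Laplace transform $\theta\wh W$. Note also that $aW(0)=0$ in all cases. Define
\[
K(x)=\int_0^\infty\e^{-\varphi u}N(x+u)\,\D u\quad(x>0),\qquad
h(x)=\varphi\int_0^\infty\e^{-\varphi u}W'(x+u)\,\D u\quad(x\ge0).
\]
The kernel $K$ is nonincreasing, continuously differentiable and at least $q/\varphi$. It is log-convex by H\"older's inequality, and it is bounded in the bounded variation case. The function $h$ is positive, continuous and at most $h(0)\e^{\varphi x}$. Differentiating, and using $\wh W(\varphi)=1/(\delta\varphi)$, we get
\begin{equation}\label{ode}
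h'=\varphi(h-W')\ \text{ on }(0,\infty),\qquad \frac\delta\varphi h(0)=1-\delta W(0).
\end{equation}
In terms of Laplace transforms, this reads
\begin{equation}\label{hhat}
(\theta-\varphi)\frac\delta\varphi\wh h=1-\delta\theta\wh W .
\end{equation}

\begin{lemma}\label{renewal}
We have $\kappa(\theta)=\theta(a+\wh K)$ and
\begin{equation}\label{ren}
aW'(x)+\int_{[0,x]}K(x-y)W(\D y)=\frac\delta\varphi h(x),\qquad x>0.
\end{equation}
\end{lemma}

\begin{proof}
Since $(\psi(\varphi)-q)/\varphi=\delta$, the formula for $\psi$ and Tonelli's theorem give
\[
\frac{\psi(\theta)-q}{\theta}-\delta=a(\theta-\varphi)+\int_0^\infty(\e^{-\varphi z}-\e^{-\theta z})N(z)\,\D z=(\theta-\varphi)(a+\wh K).
\]
This proves the first claim and shows that $K$ is integrable at $0$. The left side of \eqref{ren} thus has transform $\kappa\wh W=(1-\delta\theta\wh W)/(\theta-\varphi)$. By \eqref{hhat}, so does the right side. Both sides are continuous, since $K$ and $W'$ are continuous on $(0,\infty)$ and integrable at $0$.
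\end{proof}

As our level we take the first point at which $h$ starts to increase, and we set
\[
b=\inf\{x>0:h'(x)>0\},\qquad \beta=h(b).
\]
The level is finite. Indeed, $\delta h\ge qW$ by \eqref{ren}, and $W$ is unbounded because $\wh W$ blows up at $\Phi>0$. Since $h'\le0$ on $(0,b)$, equation \eqref{ode} gives
\begin{equation}\label{below}
W'\ge h\ge\beta\ \text{ on }(0,b),\qquad\text{and}\qquad W'(b)=\beta\ \text{ if }b>0.
\end{equation}

For $x\ge0$ define
\[
w(x)=\frac{W(x\wedge b)}{\beta}+(x-b)^+,\qquad G(x)=\frac{\delta}{\varphi\beta}h(x\wedge b),\qquad v(x)=\frac\varphi q\,\E[G(x-\xi)].
\]
The function $v$ is our candidate for $v_*$. It is nonnegative and bounded. By (F2) it is continuous on $[0,\infty)$, with $v(0)=0$ in the unbounded variation case. By \eqref{below},
\begin{equation}\label{mu}
w(\D y)=\D y+\mu(\D y)\ \text{ on }[0,\infty),\ \text{ where $\mu$ is a finite nonnegative measure on $[0,b]$.}
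\end{equation}
Finally, let $S(x)=0$ for $x\le b$ and
\begin{equation}\label{S}
S(x)=a+\int_{[0,x]}K(x-y)w(\D y)-\frac\delta\varphi,\qquad x>b.
\end{equation}
The next lemma shows that $S$ controls both $w-v$ and the behaviour of $h$ beyond $b$.

\begin{lemma}\label{identities}
We have
\begin{align}
w(x)-v(x)&=\frac\varphi q\,\E[S(x-\xi)]&&\text{for a.e. }x\in\R,\label{wv}\\
h(x)-\beta&=\varphi\beta\int_{[0,\infty)}S(x-y)W(\D y)&&\text{for a.e. }x>b,\label{hS}\\
(\psi(\theta)-q)\wh v&=1/\beta-\delta\theta(\wh w-\wh v).\label{vhat}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{ren} for $0<x<b$, and by \eqref{S} for $x>b$,
\[
aw'(x)+\int_{[0,x]}K(x-y)w(\D y)=G(x)+S(x).
\]
Hence $\kappa\wh w=\wh G+\wh S$. By (F2) we have $\kappa\wh v=\wh G$, so $\wh w-\wh v=\wh S/\kappa$, which is \eqref{wv}.

By \eqref{ode}, $G'=\varphi G-\delta w'$ on $(0,\infty)\setminus\{b\}$ and $G(0)=1/\beta-\delta w(0)$. Therefore
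\begin{equation}\label{Ghat}
(\theta-\varphi)\wh G=1/\beta-\delta\theta\wh w .
\end{equation}
The left side equals $(\psi(\theta)-\delta\theta-q)\wh v$, and \eqref{vhat} follows.

Let $H=(h-\beta)\mathbf 1_{(b,\infty)}=h-(\varphi\beta/\delta)G$. From $\wh S=\kappa\wh w-\wh G$, \eqref{hhat} and \eqref{Ghat} we obtain
\[
(\theta-\varphi)\wh S=\wh w/\wh W-1/\beta,\qquad(\theta-\varphi)\wh H=\varphi\theta(\beta\wh w-\wh W).
\]
Thus $\wh H=\varphi\beta\,\theta\wh W\,\wh S$, which gives \eqref{hS}.
\end{proof}

\section{Verification}\label{verify}

Suppose that $S$ is nondecreasing. Then \eqref{wv} and \eqref{mu} say, informally, that $v'\ge1$ below $b$ and $v'\le1$ above $b$, and \eqref{vhat} becomes the Hamilton--Jacobi--Bellman equation. The following lemma, proved in the appendix, draws the expected conclusion.

\begin{lemma}\label{verification}
If $S$ is nondecreasing on $\R$, then $v_\pi\le v\le v_b$ on $[0,\infty)$ for every strategy $\pi$.
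\end{lemma}

It remains to check the hypothesis. This is the only step that uses the log-convexity of $K$.

\begin{lemma}\label{crucial}
The function $S$ is nondecreasing on $\R$.
\end{lemma}

\begin{proof}
By \eqref{mu} and \eqref{S}, for $x>b$,
\begin{equation}\label{ratio}
\frac{S'(x)}{K(x)}=1-\int_{[0,b]}\frac{-K'(x-y)}{K(x-y)}\cdot\frac{K(x-y)}{K(x)}\,\mu(\D y).
\end{equation}
Since $K$ is nonincreasing and log-convex, both factors in the integrand are nonnegative and nonincreasing in $x$. Hence $S'/K$ is nondecreasing on $(b,\infty)$.

Suppose first that $b>0$ or that $X$ has bounded variation. Then $S(b+)=0$. For $b>0$ this is \eqref{ren} at $x=b$, because $W'(b)=\beta$. For $b=0$ we have $a=0$ and $K$ is bounded, so letting $x\downarrow0$ in \eqref{ren} gives $K(0+)w(0)=\delta/\varphi$, as required. Thus $S$ is continuous on $\R$, and \eqref{hS} holds for every $x>b$.

If $S'(x_0)<0$ for some $x_0>b$, then $S'<0$ on all of $(b,x_0]$, so $S$ is nonincreasing on $(-\infty,x_0]$. By \eqref{hS}, $h$ is then nonincreasing on $(b,x_0)$, contrary to the definition of $b$. So $S'\ge0$ on $(b,\infty)$, and $S$ is nondecreasing.

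In the remaining case, $b=0$ and $X$ has unbounded variation. Then $\mu=0$, so $S'=K>0$ on $(0,\infty)$ and $S(0+)=a-\delta/\varphi$. Since $b=0$, we have $W'(x)<h(x)$ for some arbitrarily small $x$. Hence $1/a=W'(0+)\le h(0)=\varphi/\delta$, that is, $S(0+)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{verification} and \ref{crucial}, $v_*=v=v_b$, so refraction at $b$ is optimal. If $\nu$ has a completely monotone density, then $N$ is completely monotone. By Bernstein's theorem it is a mixture of exponentials, and so it is log-convex by H\"older's inequality.
\end{proof}

\begin{remark}
Sums of log-convex functions are log-convex, so Theorem \ref{main} covers every L\'evy measure with a log-convex tail. An example without a completely monotone density is $\nu(x,\infty)=\max\{\e^{-x},2\e^{-2x}\}$. Some condition on $\nu$ is necessary: \cite{KLP} gives an example with gamma claims in which no refraction strategy is optimal.
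\end{remark}

We end by recording the value function and identifying $b$ with the level $b^*$ of \cite{KLP}.

\begin{corollary}
Under the assumption of Theorem \ref{main}, the optimal level $b$ is the largest point at which $h$ attains its minimum, and
\[
v_*(x)=\frac{\delta}{q\,h(b)}\,\E\big[h((x-\xi)\wedge b);\ \xi\le x\big],\qquad x\ge0 .
\]
\end{corollary}

\begin{proof}
The formula restates $v_*=v$. By the definition of $b$, the function $h$ is nonincreasing on $[0,b]$ and is not constant on any interval $[b,b+\eps]$. By \eqref{hS} and Lemma \ref{crucial}, it is nondecreasing on $[b,\infty)$.
\end{proof}

\appendix
\section*{Appendix: proof of Lemma \ref{verification}}
\setcounter{section}{1}
\setcounter{equation}{0}

For $f\in C^2(\R)$ with $f,f',f''$ bounded, and for $r\in[0,\delta]$, let
\[
\Gamma f(x)=\gamma f'(x)+af''(x)+\int_{(0,\infty)}\big[f(x-z)-f(x)+f'(x)z\mathbf 1_{\{z\le1\}}\big]\nu(\D z)
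\]
and $A_rf=(\Gamma-q)f+r(1-f')$. Fix a strategy and drop the superscript $\pi$. By It\^o's formula,
\[
\e^{-qt}f(U_t)+\int_0^t\e^{-qu}\big[\ell_u-A_{\ell_u}f(U_u)\big]\D u
\]
is a local martingale, and it is bounded because $q>0$. Optional stopping gives, for $s\ge0$,
\begin{equation}\label{dynkin}
\E_x\int_{s\wedge\tau}^{\tau}\e^{-qt}\big[\ell_t-A_{\ell_t}f(U_t)\big]\D t=\E_x\big[\e^{-qs}f(U_s)-\e^{-q\tau}f(U_\tau);\ s<\tau\big],
\end{equation}
where $\e^{-q\tau}f(U_\tau)=0$ if $\tau=\infty$.

Let $\rho_\eps$ be a smooth probability density supported in $[0,\eps]$, and put $f_\eps=\rho_\eps*v$ and $g_\eps=\rho_\eps*w$. The function $f_\eps$ is nonnegative, smooth and bounded with bounded derivatives, and it vanishes on $(-\infty,0]$. Fubini's theorem therefore gives $\wh{\Gamma f_\eps}=\psi(\theta)\wh{f_\eps}$. Multiplying \eqref{vhat} by $\wh{\rho_\eps}$ and inverting the transform, we get
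\begin{equation}\label{hjb}
(\Gamma-q)f_\eps=\rho_\eps/\beta-\delta(g_\eps'-f_\eps')\quad\text{on }\R .
\end{equation}
Since $S$ is nondecreasing and vanishes on $(-\infty,b]$, identity \eqref{wv} shows that $g_\eps'\ge f_\eps'$ on $\R$, with equality on $(-\infty,b]$. By \eqref{mu}, $g_\eps'\ge1$ on $[\eps,\infty)$, with equality on $[b+\eps,\infty)$.

\medskip\noindent\emph{Proof that $v_\pi\le v$.}
On $[\eps,\infty)$, for every $r\in[0,\delta]$, equation \eqref{hjb} gives
\[
A_rf_\eps\le-(\delta-r)(g_\eps'-f_\eps')\le0.
\]
Apply \eqref{dynkin} with $s=0$ and $f=f_\eps(\cdot+\eps)\ge0$. Since $U_t\ge0$ for $t<\tau$, we obtain $v_\pi(x)\le f_\eps(x+\eps)$. The right side tends to $v(x)$ as $\eps\downarrow0$, for every $x\ge0$.

\medskip\noindent\emph{Proof that $v\le v_b$.}
Now take the refraction strategy at $b$. On $(-\infty,b]$ we have $A_0f_\eps=\rho_\eps/\beta\ge0$. On $(b,\infty)$, using $g_\eps'=w(0)\rho_\eps+\rho_\eps*w'$ and $1/\beta-\delta w(0)=G(0)>0$, we have
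\[
A_\delta f_\eps=\rho_\eps/\beta+\delta(1-g_\eps')\ge\delta(1-\rho_\eps*w').
\]
The right side vanishes on $[b+\eps,\infty)$. The density $w'$ is bounded near $b$, since it is continuous there if $b>0$ and equals $\mathbf 1_{(0,\infty)}$ if $b=0$. Hence there is a constant $C$ such that, for all small $\eps$,
\[
A_{\ell_t}f_\eps(U_t)\ge-C\,\mathbf 1_{\{b<U_t<b+\eps\}}.
\]
Moreover $f_\eps(U_\tau)=0$ on $\{\tau<\infty\}$, because $U_\tau\le0$ there. Applying \eqref{dynkin} to $f_\eps$ and letting $\eps\downarrow0$, dominated convergence gives
\begin{equation}\label{lower}
v_b(x)\ge\E_x\big[\e^{-qs}v(U_s);\ s<\tau,\ U_s>0\big],\qquad s>0.
\end{equation}

If $x=0$ and $X$ has unbounded variation, then $v(0)=0$ and there is nothing to prove. In every other case, almost surely $U_t\ge Y_t>0$ for all small $t>0$. For $x>0$ this follows from right-continuity. For $x=0$ it follows from the standard fact that $Y_t/t\to c-\delta>0$ as $t\downarrow0$ in the bounded variation case \cite[Chapter III]{Ber}. Letting $s\downarrow0$ in \eqref{lower} now gives $v_b(x)\ge v(x)$. \qed

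\end{document}
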